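\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\iasdim}{\operatorname{int-asdim}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\claimproof}[1]{\par\noindent{\bf Proof of Claim #1:}}
\newcommand{\claimend}{$\Box$\par\medskip}

\begin{document}

\title{Short proofs of the nerve-type and invariance theorems for asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Norin recently proved two theorems on the asymptotic dimension of intersection graphs.
The first bounds it by $n+1$ for space-filling families in a metric space of Assouad-Nagata dimension $n$.
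The second shows that it is essentially unchanged when closed sets are replaced by their boundaries.
We give short self-contained proofs of both theorems in full generality.

For the first theorem, we replace laminar covers by the choice of one point and one scale for each set, and we replace two imported coloring theorems by a single induction.
For the second, we write down the required coloring explicitly.
\end{abstract}

\section{Introduction}

Geometric restrictions on a family of sets often restrict the pattern in which its members meet.
This pattern is recorded by the \emph{intersection graph} of the family $(S_v: v \in V)$, which has vertex set $V$ and joins distinct $u$ and $v$ when $S_u \cap S_v \neq \emptyset$.
Families may be infinite and may have repeated members.

Liu and Norin \cite{LN} proved two theorems about the asymptotic dimension of such graphs, a large-scale invariant due to Gromov \cite{G}.
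The purpose of this paper is to give simpler proofs of both.
We use no outside results other than Tychonoff's theorem and a basic property of tree-decompositions.

We begin with the definitions, in their coloring form.
Metrics are allowed to take the value $\infty$.
An \emph{$r$-chain} in a metric space is a finite sequence of points in which consecutive terms are at distance at most $r$.
A coloring of the space is \emph{$(r,D)$-controlled} if the ends of every monochromatic $r$-chain are at distance at most $D$.
The space has \emph{Assouad-Nagata dimension} at most $n$ if, for some $K>0$ and every real\footnote{This is the standard definition \cite{DN,LS}. The definition printed in \cite{LN} has integer $r$, but the discussion and the proof there use all scales.} $r>0$, it has an $(r,Kr)$-controlled $(n+1)$-coloring.
A graph $G$ carries the shortest-path metric $\dist_G$.
A class of graphs has \emph{asymptotic dimension} at most $n$ if for every positive integer $r$ there is $D$ such that every graph in the class has an $(r,D)$-controlled $(n+1)$-coloring.
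One recovers the usual definitions by covers on splitting each color class into maximal sets connected by $r$-chains.

\subsection{Space-filling families}

Let $f:\mathbb{R}_+\to\mathbb{R}_+$.
A family of sets of finite diameter in a metric space is \emph{$f$-space-filling} if, for all $r,s>0$, no ball of radius $r$ meets more than $f(r/s)$ pairwise disjoint members of diameter at least $s$.
Examples in $\mathbb{R}^n$ include balls and compact convex sets of bounded aspect ratio.

\begin{theorem}[{\cite[Theorem 1.3]{LN}}]\label{t:space}
Let $(X,d)$ be a metric space of Assouad-Nagata dimension at most $n$, and let $f:\mathbb{R}_+\to\mathbb{R}_+$.
The class of intersection graphs of $f$-space-filling families in $X$ has asymptotic dimension at most $n+1$.
\end{theorem}

Dvo\v{r}\'ak and Norin \cite{DN} had obtained the bound $2n+1$.
They construct $n+1$ laminar families in $X$, use them to split the graph into $n+1$ tree-like parts, and spend two colors on each part.
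Liu and Norin start from the same splitting and show that one color can be shared by all parts.
For this they need to extend a precoloring of a tree-like part.
They do so by combining a theorem of Liu \cite[Lemma 5.7]{Liu} with a theorem of Crouch and Liu \cite[Theorem 4.1]{CL}, through a sequence of quotients and changes of metric.
They also show that the bound $n+1$ is best possible, which we do not revisit.

We keep the plan of splitting the graph and sharing a color, and simplify the two steps on which it rests.
\begin{itemize}
\item \emph{Precoloring extension (Lemma \ref{l:extend}).}
We measure diameters in a metric that need not be the metric of the graph.
Then deleting the precolored set and joining its neighbors preserves the width $k$ of a tree-like graph, so coloring at width $k$ gives precoloring extension at width $k$.
In turn, precoloring extension at width $k-1$ quickly gives coloring at width $k$.
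This one induction replaces the theorems from \cite{Liu} and \cite{CL} and the reductions to them.
\item \emph{Splitting (Lemma \ref{l:split}).}
Each vertex is given a point of $X$ and a scale, and its part is the color of that point at that scale.
Neither laminar families in $X$ nor auxiliary families of unions are needed.
\end{itemize}

Several ingredients are not new.
Cutting a graph along two oppositely colored layers, so that every bag loses one center, is due to Bonamy et al.\ \cite{BBEGLPS}; see also \cite[Lemma 12]{DN}.
Observation \ref{o:apex} is a version of \cite[Observation 11]{DN}, and Lemma \ref{l:share} follows the argument of \cite[Lemmas 5.10 and 5.11]{LN}.
The estimates in Lemma \ref{l:split} are relatives of those in \cite[Lemmas 6--8]{DN}, and combining covers over a geometric sequence of scales is a standard device \cite{LS}.

\subsection{Intersection graphs of boundaries}

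For a family $\F$, let $\iasdim(\F)$ be the asymptotic dimension of the class of intersection graphs of subfamilies of $\F$.
A subset $W$ of a topological space is an \emph{augmentation} of $S$ if $\partial W \subseteq S \subseteq W$.

\begin{theorem}[{\cite[Theorem 1.9]{LN}}]\label{t:aug}
Let $\F=(S_v: v\in V)$ and $\F'=(W_v: v \in V)$ be families of non-empty connected subsets of a connected topological space $T$, where each $W_v$ is a closed augmentation of $S_v$.
If $W_u \cup W_v \neq T$ for all $u,v \in V$, then
$$\iasdim(\F') \leq \iasdim(\F) \leq \max\{\iasdim(\F'),1\}.$$
\end{theorem}

The statement in \cite{LN} assumes that no finite subfamily of $\F'$ covers $T$; we need this only for pairs.
The case $S_v=\partial W_v$ gives \cite[Theorem 1.7]{LN}.
With Theorem \ref{t:space}, it gives the upper bound $n+1$ for spheres in $\mathbb{R}^n$ with $n \geq 2$, for which Davies, Georgakopoulos, Hatzel and McCarty \cite{DGHM} had proved $2n+2$.

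From \cite{LN} we take the topological observation in Lemma \ref{l:enclose}, the proof of the first inequality, and the idea of coloring the outermost sets and switching color at a fixed distance inside them.
For the second inequality, Liu and Norin reduce to $r=1$ by passing to unions of sets, and then run an induction with precolored vertices.
We avoid both steps by defining the coloring directly for every $r$.

\subsection{Organization}

Section \ref{s:prelim} contains notation and two elementary lemmas, and Section \ref{s:aug} proves Theorem \ref{t:aug}.
Section \ref{s:tree} treats tree-like graphs, and Section \ref{s:space} deduces Theorem \ref{t:space}.
The last two sections use nothing from Sections \ref{s:prelim} and \ref{s:aug} except the notation and Lemma \ref{l:compact}.

\section{Preliminaries}\label{s:prelim}

We write $[q]=\{1,\dots,q\}$.
For a set $U$ of vertices of a graph $G$, we write $G[U]$ for the induced subgraph, $N_G[U]$ for the set of vertices at distance at most one from $U$, and $N_G(U)=N_G[U]-U$.
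Components are identified with their vertex sets.
``Within $a$'' means at distance at most $a$, and parts of a partition may be empty.

In the setting of Theorem \ref{t:aug}, let $G$ and $G'$ be the intersection graphs of $\F$ and $\F'$, so that $G$ is a spanning subgraph of $G'$.
Say that $u$ \emph{encloses} $v$ if $W_v \subseteq W_u-S_u$.
This is a strict partial order on $V$, and $u$ encloses no vertex of $N_G[u]$.

\begin{lemma}\label{l:enclose}
The following statements hold.
\begin{enumerate}
\item If $uv \in E(G')-E(G)$, then one of $u,v$ encloses the other.
\item If a path in $G$ avoids $N_G[u]$, then $u$ encloses either all or none of its vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
A connected set that misses the boundary of a closed set $W$ either lies in the interior of $W$ or misses $W$.
In Statement 1, $S_u$ misses $\partial W_v$ and $S_v$ misses $\partial W_u$.
If $S_u \subseteq \operatorname{int} W_v$ and $S_v \subseteq \operatorname{int} W_u$, then $W_u \cup W_v$ is open as well as closed, so it equals $T$, a contradiction.
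By symmetry, we may therefore assume $S_u \cap W_v=\emptyset$.
Then $W_v$ misses $\partial W_u$ and meets $W_u$, so $W_v \subseteq W_u-S_u$.

For Statement 2, let $vx$ be an edge of the path such that $u$ encloses $v$.
Then $S_x$ meets $W_u$, so $ux \in E(G')-E(G)$ and $x$ does not enclose $u$.
By Statement 1, $u$ encloses $x$.
\end{proof}

The next lemma is the usual reduction to finite graphs; compare \cite[Theorem A.2]{BBEGLPS}.

\begin{lemma}\label{l:compact}
If every finite induced subgraph of a graph $G$ has an $(r,D)$-controlled $q$-coloring, then so does $G$.
\end{lemma}

\begin{proof}
Consider the $r$-chains of $G$ whose ends are at distance more than $D$.
For each of them, the colorings that are not constant on it form a closed subset of the compact space $[q]^{V(G)}$.
Any finitely many of these closed sets intersect: apply the hypothesis to a finite induced subgraph containing the chains and shortest paths between their consecutive terms.
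Hence all of them intersect.
\end{proof}

\section{Augmentation families}\label{s:aug}

We keep the notation of Lemma \ref{l:enclose}.
Theorem \ref{t:aug} follows by applying the next lemma to all finite subfamilies and then using Lemma \ref{l:compact}.

\begin{lemma}\label{l:aug}
Suppose that $V$ is finite, and let $q$ and $r$ be positive integers.
\begin{enumerate}
\item If every induced subgraph of $G$ has an $(r,D)$-controlled $q$-coloring, then $G'$ has an $(r,D+2)$-controlled $q$-coloring.
\item If $q \geq 2$ and every induced subgraph of $G'$ has an $(r,D)$-controlled $q$-coloring, then $G$ has an $(r,2D+16r+12)$-controlled $q$-coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a linear order on $V$.
For $U \subseteq V$, let $M(U)$ consist of the vertices of $U$ that no vertex of $U$ encloses.
For $v \in U$, let $\pi_U(v)$ be the first vertex of $M(U)$ that equals or encloses $v$.
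By Lemma \ref{l:enclose} and the inclusion $W_v \subseteq W_{\pi_U(v)}$,
\begin{itemize}
\item[(i)] $G[M(U)]=G'[M(U)]$, and $\pi_U$ maps adjacent vertices of $G'[U]$, and hence of $G[U]$, to equal or adjacent vertices of this graph.
\end{itemize}
For Statement 1, compose $\pi_V$ with an $(r,D)$-controlled $q$-coloring of $G[M(V)]$.
This works by (i), since $\pi_V$ moves each vertex by at most one in $G'$.

We turn to Statement 2, where distances are taken in $G$.
Let $V_0=V$, and for $m \geq 0$ let
$$M_m=M(V_m), \qquad \pi_m=\pi_{V_m}, \qquad V_{m+1}=\{v \in V_m: \dist_G(v,M_m) \geq 2r+2\}.$$
These sets are eventually empty, so each vertex $v$ has a \emph{depth}, the integer $m$ with $v \in V_m-V_{m+1}$.
If $v \in V_m-M_m$, then $\pi_m(v)$ encloses $v$ but no vertex of $M_m$, so every path from $v$ to $M_m$ meets $N_G[\pi_m(v)]$ by Lemma \ref{l:enclose}.
Therefore
\begin{itemize}
\item[(ii)] every vertex $v$ of depth $m$ is within $2r+2$ of $\pi_m(v)$.
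\end{itemize}

\claim{1} If $u \in V_m$ encloses $v$, then $v \in V_m$.
\claimproof{1}
This is trivial for $m=0$.
Suppose that it holds for $m$ and that $u \in V_{m+1}$ encloses $v$.
Then $v \in V_m$.
Every path from $v$ to $M_m$ meets $N_G[u]$, necessarily at a vertex other than $v$.
So $\dist_G(v,M_m) \geq \dist_G(u,M_m)$, and $v \in V_{m+1}$.
\claimend

\claim{2} If $v \in V_{m+1}$ and $\dist_G(v,x) \leq 2r$, then $x \in V_m$ and $\pi_m(x)=\pi_m(v)$.
\claimproof{2}
A shortest path from $v$ to $x$ avoids $N_G[M_m]$.
So neither end is in $M_m$, and by Lemma \ref{l:enclose} the two ends are enclosed by the same members of $M_m$.
One of these is $\pi_m(v)$, so $x \in V_m$ by Claim 1, and $\pi_m(x)=\pi_m(v)$.
\claimend

Let $c_m$ be an $(r,D)$-controlled coloring of $G[M_m]=G'[M_m]$ with colors in $\mathbb{Z}/q\mathbb{Z}$.
Call a vertex $v$ of depth $m$ \emph{exposed} if it is within $r$ of a vertex outside $V_m$, and define
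$$c(v)=\begin{cases} c_{m-1}(\pi_{m-1}(v))+1 & \text{if $v$ is exposed,}\\ c_m(\pi_m(v)) & \text{otherwise.}\end{cases}$$

Suppose that $v$ has depth $m$ and is within $r$ of a vertex $x$ of smaller depth, so $v$ is exposed.
By Claim 2, $x$ has depth $m-1$, is not exposed, and satisfies $\pi_{m-1}(x)=\pi_{m-1}(v)$.
Hence $c(v) \neq c(x)$.
Using (ii) for $x$, we also see that every exposed vertex $v$ of depth $m$ is within $3r+2$ of $\pi_{m-1}(v)$.

It follows that all terms of a monochromatic $r$-chain $Q$ have the same depth $m$.
If no term is exposed, then consecutive terms are joined by paths of length at most $r$ in $G[V_m]$.
By (i), $\pi_m(Q)$ is then a $c_m$-monochromatic $r$-chain in $G[M_m]$, and by (ii) the ends of $Q$ are within $D+4r+4$ of each other.
If some term is exposed, then $m \geq 1$, and $\pi_{m-1}$ takes a single value $u$ on $Q$ by Claim 2.
The previous case, applied to subchains, shows that every term is within $D+5r+4$ of an exposed term.
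So every term is within $D+8r+6$ of $u$, as required.
\end{proof}

\section{Tree-decompositions and precoloring}\label{s:tree}

A \emph{tree-decomposition} of a graph $H$ consists of a tree $T$ and \emph{bags} $B_t \subseteq V(H)$, for $t \in V(T)$, such that the ends of each edge share a bag and the nodes whose bags contain any given vertex form a non-empty subtree.
Consequently, the nodes whose bags meet any given connected subgraph form a subtree.

In this section $H$ is a finite graph, and $V(H)$ carries a metric $d$ that need not be $\dist_H$.
Diameters and the word ``within'' refer to $d$.
\begin{itemize}
\item A set is \emph{$(k,\rho)$-centered} if it is a union of at most $k$ sets of diameter at most $\rho$.
\item A set $U \subseteq V(H)$ is \emph{$D$-small} in $H$ if every component of $H[U]$ has diameter at most $D$.
\item The graph $H$ is \emph{$(k,\rho)$-thin} if adjacent vertices are within $\rho$ of each other and $H$ has a tree-decomposition whose bags are $(k,\rho)$-centered.
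\end{itemize}
Subgraphs of $(k,\rho)$-thin graphs are $(k,\rho)$-thin.
The points within $a$ of a $(k,\rho)$-centered set form a $(k,\rho+2a)$-centered set.

\begin{obs}\label{o:apex}
Let $k \geq 1$, and suppose that adjacent vertices of $H$ are within $1$ of each other.
If $A$ is $(k,a)$-centered and $U-A$ is $D$-small, then $U$ is $k(a+2D+3)$-small.
In particular, $(k,3)$-centered sets are $6k$-small.
\end{obs}

\begin{proof}
Only a component $C$ of $H[U]$ that meets $A$ needs attention.
All its vertices are within $D+1$ of $A$, so $C$ is a union of at most $k$ sets of diameter at most $a+2D+2$.
Since $C$ is connected, any two of its vertices are linked by a sequence of distinct such sets, with consecutive sets within $1$ of each other.
\end{proof}

The following lemma is the core of the proof of Theorem \ref{t:space}.

\begin{lemma}\label{l:extend}
For every integer $k \geq 0$ there is $\gamma_k$ such that the following holds for all $\rho>0$.
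If $H$ is $(k,\rho)$-thin and $Z \subseteq V(H)$ is $\rho$-small, then $V(H)$ can be colored red and blue so that $Z$ is red and both color classes are $\gamma_k\rho$-small.
\end{lemma}

\begin{proof}
We use induction on $k$.
For $k=0$ the graph has no vertices, and we take $\gamma_0=0$.
Let $k \geq 1$, and put $\beta=12k(k\gamma_{k-1}+1)$ and $\gamma_k=5\beta+4$.
We first treat the case $Z=\emptyset$.

\claim{1} Every $(k,\rho)$-thin graph $H$ has a red-blue coloring with $\beta\rho$-small color classes.
\claimproof{1}
We may assume that $H$ is connected and, by rescaling $d$, that $\rho=1$.
Take a tree-decomposition with tree $T$ and $(k,1)$-centered bags $B_t$.
We may assume that no bag is empty.

We grow subtrees $T_0 \subseteq T_1 \subseteq \cdots$ of $T$, starting from a single node.
Given $T_m$, let $U_m$ be the union of its bags, and let $L_m$ and $L'_m$ be the sets of vertices $v$ with $\dist_H(v,U_m)=1$ and $\dist_H(v,U_m)=2$, respectively.
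Let $T_{m+1}$ consist of the nodes whose bags meet $U_m \cup L_m \cup L'_m$.
This is a subtree, since each vertex of that set is joined to $U_m$ by a path inside the set.

Write $p_m(t)$ for the node of $T_m$ nearest to $t$.
The nodes whose bags meet a connected subgraph form a subtree, so we have the following two facts.
\begin{itemize}
\item[(i)] Every path in $H$ from $B_t$ to $U_m$ meets $B_{p_m(t)}$. Hence a vertex $v \in B_t$ is within $\dist_H(v,U_m)$ of $B_{p_m(t)}$.
\item[(ii)] If a connected subgraph of $H$ avoids $U_m$, then $p_m$ is constant on the nodes whose bags meet it.
\end{itemize}
Thus each component of $H[L_m]$ lies within $1$ of a single bag, and so $L_m$ is $6k$-small by Observation \ref{o:apex}.

The sets $Y_m=U_m \cup L_m$ increase and exhaust $V(H)$, and every edge leaving $Y_m$ joins $L_m$ to $L'_m$.
We will make every $L_m$ red and every $L'_m$ blue.
Then each monochromatic component lies in $Y_0$ or in a component of some $H[Y_{m+1}-Y_m]$, so these sets can be colored independently.
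Color $Y_0$ red; it is $(k,3)$-centered and hence $6k$-small.

Now let $P$ be a component of $H[Y_{m+1}-Y_m]$.
The only colors prescribed on $P$ are blue on $L'_m$ and red on $L_{m+1}$, and these two sets are disjoint.
By (ii), $p_m$ takes a single value $p$ on the nodes whose bags meet $P$.
Let $A$ be the set of vertices of $P$ within $4$ of $B_p$.
It is $(k,9)$-centered, and it contains $P \cap L'_m$ by (i).

We show that $H[P-A]$ is $(k-1,3)$-thin, with bags $B_t \cap (P-A)$.
Suppose that $B_t$ meets $P$, and let $t'=p_{m+1}(t)$, so that $p_m(t')=p_m(t)=p$.
Since $P \subseteq Y_{m+1}$, (i) shows that every vertex of $B_t \cap P$ is within $1$ of $B_{t'}$.
Since $t' \in V(T_{m+1})$, (i) also shows that some $y \in B_{t'}$ is within $2$ of $B_p$.
Write $B_{t'}$ as a union of at most $k$ sets of diameter at most $1$, and choose one that contains $y$.
Every vertex of $P$ within $1$ of the chosen set belongs to $A$.
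So every vertex of $B_t \cap (P-A)$ is within $1$ of one of the other sets, of which there are at most $k-1$, as desired.

By the induction hypothesis with $\rho=6k$, we can color $P-A$ so that its vertices in $L_{m+1}$ are red and both classes are $6k\gamma_{k-1}$-small.
Color $A \cap L_{m+1}$ red and the rest of $A$ blue.
This respects the prescribed colors.
By Observation \ref{o:apex}, both classes in $P$ are $\beta$-small, since $k(9+12k\gamma_{k-1}+3)=\beta$.
\claimend

Now let $Z$ be any $\rho$-small set.
Obtain $H'$ from $H-Z$ by making $N_H(C)$ a clique for every component $C$ of $H[Z]$.
Adjacent vertices of $H'$ are within $3\rho$ of each other.
Take a tree-decomposition of $H$ with $(k,\rho)$-centered bags, and in every bag replace each $z \in Z$ by $N_H(C)$, where $C$ is the component of $H[Z]$ containing $z$.
A vertex $v \notin Z$ now appears at exactly those nodes whose old bags meet $v$ or a component of $H[Z]$ adjacent to $v$, and these nodes form a subtree.
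So we obtain a tree-decomposition of $H'$.
Every vertex of a new bag is within $2\rho$ of the old bag, and hence $H'$ is $(k,5\rho)$-thin.

Color $H'$ by Claim 1, and color $Z$ red.
Let $Q$ be a monochromatic component of $H$.
If $Q \subseteq Z$, then its diameter is at most $\rho$.
Otherwise $Q-Z$ is connected in $H'$ and every vertex of $Q$ is within $2\rho$ of it, so the diameter of $Q$ is at most $5\beta\rho+4\rho=\gamma_k\rho$.
\end{proof}

For a subset $U$ of a finite metric space, let $G_r(U)$ be the graph on $U$ that joins distinct points within $r$ of each other.

\begin{lemma}\label{l:share}
For all positive integers $k,s$ and all $r,\rho>0$ there is $D$ such that the following holds.
If a finite metric space $V$ has a partition $(V_1,\dots,V_s)$ such that every $G_{3^{s-1}r}(V_i)$ is $(k,\rho)$-thin, then $V$ has an $(r,D)$-controlled $(s+1)$-coloring.
\end{lemma}

\begin{proof}
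Let $r_i=3^{s-i}r$ and $D_0=0$, and for $i \in [s]$ let $\rho_i=\rho+D_{i-1}+2r_i$ and $D_i=\gamma_k\rho_i$.
The sequence $(D_i)$ increases.
We color $V_1,\dots,V_s$ red and blue in turn.
After step $i$, the set $U_i$ of all blue points so far will be $D_i$-small in $G_{r_i}(V)$; initially $U_0=\emptyset$.

At step $i$, let $H=G_{r_i}(V_i)$, which is $(k,\rho_i)$-thin, and let $Z$ be the set of points of $V_i$ within $r_i$ of $U_{i-1}$.
Replacing each term of an $r_i$-chain in $Z$ by a nearest point of $U_{i-1}$ gives a $3r_i$-chain, and $3r_i=r_{i-1}$.
So $Z$ is $(D_{i-1}+2r_i)$-small in $H$.
By Lemma \ref{l:extend}, we can color $V_i$ so that $Z$ is red and both classes are $D_i$-small in $H$.
No new blue point is within $r_i$ of $U_{i-1}$, so $U_i$ is $D_i$-small in $G_{r_i}(V)$.

Finally, give color $i$ to the red points of $V_i$ and color $s+1$ to $U_s$.
Since every $r_i$ is at least $r$, this coloring is $(r,D_s)$-controlled.
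\end{proof}

\section{The bound for space-filling families}\label{s:space}

Let $(X,d)$, $n$ and $f$ be as in Theorem \ref{t:space}.
Fix $K>0$ such that $X$ has an $(r,Kr)$-controlled $(n+1)$-coloring for every $r>0$, and put $\lambda=3K+4$.

\begin{lemma}\label{l:split}
Let $R$ be a positive integer, and let $k=\lceil f(2\lambda^2(R+1)) \rceil$.
Let $G$ be the intersection graph of a finite $f$-space-filling family $(S_v: v \in V)$ in $X$.
Then the metric space $(V,\dist_G)$ has a partition $(V_1,\dots,V_{n+1})$ such that every $G_R(V_i)$ is $(k,2R+2)$-thin.
\end{lemma}

\begin{proof}
Components of $G$ can be treated separately, and a complete component needs only one bag.
So assume that $G$ is connected and not complete.
Then no $S_v$ is empty, and we choose a point $x_v \in S_v$ for each $v$.
Moreover, some $u \in N_G[v]$ has $\diam(S_u)>0$, since otherwise $N_G[v]$ would be a complete component.
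We may therefore define the \emph{level} $\ell(v)$ as the least integer $j$ such that
$$\diam(S_u) \leq \frac{\lambda^j}{R+1} \quad \text{for all $u$ with } \dist_G(u,v) \leq R.$$
Adding up diameters along a shortest path gives
\begin{equation}\label{e:step}
d(x_u,x_v) \leq \lambda^{\ell(v)} \quad \text{whenever } \dist_G(u,v) \leq R.
\end{equation}
For each integer $j$, fix a $(3\lambda^j,3K\lambda^j)$-controlled coloring $c_j: X \to [n+1]$, and define
$$V_i=\{v \in V: c_{\ell(v)}(x_v)=i\}.$$
Fix $i$ and let $H=G_R(V_i)$.
A \emph{$j$-cluster} is a component of the subgraph of $H$ induced by the vertices of level at most $j$.

\claim{1} If $u$ and $v$ lie in the same $j$-cluster $C$, then $d(x_u,x_v) \leq \lambda^{j+1}$.
\claimproof{1}
We use induction on $j$; for small $j$ there are no clusters.
We may assume that $C$ has a vertex of level $j$, as otherwise it is a $(j-1)$-cluster.
On a path in $H[C]$, two successive vertices of level $j$ are either adjacent or both adjacent to one $(j-1)$-cluster.
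By \eqref{e:step} and induction, their points are within $3\lambda^j$ of each other.
All these points have color $i$ under $c_j$, so the points of any two vertices of level $j$ in $C$ are within $3K\lambda^j$ of each other.
Every other vertex of $C$ lies in a $(j-1)$-cluster adjacent to a vertex of level $j$ in $C$, so its point is within $2\lambda^j$ of the point of that vertex.
Hence $d(x_u,x_v) \leq (3K+4)\lambda^j=\lambda^{j+1}$.
\claimend

Consider the pairs $(j,C)$, where $j$ lies between the least and the greatest level and $C$ is a $j$-cluster.
They form a forest in which the parent of $(j,C)$ is the pair $(j+1,C')$ with $C \subseteq C'$.
Add edges between the roots to obtain a tree, and let
$$B_{j,C}=\{v \in N_H[C]: \ell(v) \geq j\}.$$
If $v \in B_{j,C}$, then either $j=\ell(v)$ and $C$ is the $j$-cluster containing $v$, or $j<\ell(v)$ and $v$ also lies in the bag of the parent.
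So the nodes whose bags contain $v$ form a non-empty subtree.
If $uv \in E(H)$ and $\ell(u) \leq \ell(v)$, then $u,v \in B_{\ell(u),C}$ for the $\ell(u)$-cluster $C$ containing $u$.
Thus we have a tree-decomposition of $H$, and the next claim completes the proof.

\claim{2} Every bag $B_{j,C}$ is $(k,2R+2)$-centered in $(V,\dist_G)$.
\claimproof{2}
Let $x=x_w$ for some $w \in C$, and let $s=\lambda^{j-1}/(R+1)$.
Let $U$ be the set of all $u \in V$ such that $S_u$ has diameter at least $s$ and meets the ball of radius $2\lambda^{j+1}$ around $x$.
A maximal independent set $I$ of $G[U]$ corresponds to pairwise disjoint sets, so $|I| \leq f(2\lambda^{j+1}/s) \leq k$.
By maximality, $U \subseteq N_G[I]$.

Let $v \in B_{j,C}$.
By Claim 1 and \eqref{e:step}, $d(x,x_v) \leq \lambda^{j+1}+\lambda^j$.
Among the vertices $u$ with $\diam(S_u) \geq s$, choose one nearest to $v$ in $G$.
Since $\ell(v) \geq j$, we have $\dist_G(u,v) \leq R$.
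The sets preceding $S_u$ on a shortest path from $v$ to $u$ have diameter less than $s$, so $S_u$ has a point within $Rs \leq \lambda^{j-1}$ of $x_v$.
As $\lambda^{j+1}+\lambda^j+\lambda^{j-1}<2\lambda^{j+1}$, it follows that $u \in U$.
Hence $B_{j,C}$ is covered by the balls of radius $R+1$ in $G$ around the vertices of $I$.
$\Box$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:space}]
Let $r$ be a positive integer.
Apply Lemma \ref{l:split} with $R=3^nr$, and then Lemma \ref{l:share} with $s=n+1$ and $\rho=2R+2$.
This gives $D$, depending only on $n$, $K$, $f$ and $r$, such that the intersection graph of every finite $f$-space-filling family in $X$ has an $(r,D)$-controlled $(n+2)$-coloring.
Subfamilies of $f$-space-filling families are $f$-space-filling, so Lemma \ref{l:compact} gives the same conclusion for infinite families.
\end{proof}

\end{document}
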